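\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\title{\bf Optimal independent component analysis\\ for infinite-dimensional functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for separating independent random functions that have been mixed by an unknown, boundedly invertible operator. The mixing is not confined to a finite-dimensional subspace. Under qualitative conditions on the moments and fourth cumulants of the sources, we find the rate up to constants for every sequence of covariance eigenvalues. It is attained by one polynomial-time estimator, which also finds the number of sources, the grouping of the scores and the truncation levels. For eigenvalues $j^{-\alpha}$ the squared error has exponent $\min\{\alpha/(\alpha+1),\alpha-1\}$, with a transition at the golden ratio. The usual approach, which retains $d$ principal components and applies an affine equivariant method to them, is polynomially slower for every choice of $d$. Without our condition on the kurtosis of high-dimensional projections, the best rate can be arbitrarily slow.
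\end{abstract}

\section{Introduction}

\subsection{Independent component analysis}

In independent component analysis one observes copies of $\mathbf x=\mathbf A\mathbf z$, where $\mathbf A$ is an unknown invertible matrix and $\mathbf z$ has independent coordinates, and tries to undo the mixing. The classical methods FOBI \citep{C89} and JADE \citep{CS93} first standardize $\mathbf x$ and then find the remaining rotation from fourth cumulants. In fixed dimension their limiting distributions are known \citep{MTNO}, and efficient estimators exist \citep{CB}. In growing dimension $d$, \citet{AY} showed that the optimal squared error for a mixing direction is of order $d/n$.

If $\mathbf z$ consists of independent blocks instead of independent coordinates, a block is determined only up to an invertible transformation. The natural parameters are then the oblique projections that split $\mathbf x$ into the contributions of the blocks \citep{C98}. Their uniqueness is studied by \citet{GTb}.

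\subsection{Independent component analysis and functional data}

\citet{VLNO} formulated the problem in which every block is a random function. Here standardization is not available, because the covariance operator has no bounded inverse. They therefore assumed that the dependence is confined to the first $d$ principal components, and proved that FOBI and JADE are Fisher consistent on this subspace. They left open how $d$ should be chosen and how the estimated scores should be grouped into functions. For univariate functional data, \citet{LVOSC} use a similar reduction, \citet{GTa} prove separability for infinitely many scalar sources, and \citet{VLA} study a penalized kurtosis operator. We know of no optimal rate of convergence for a mixing that acts on infinitely many directions.

We obtain this rate. Let $\lambda_1\ge\lambda_2\ge\cdots>0$ be the covariance eigenvalues of the sources, let $n$ be the sample size, and put
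\begin{equation}\label{eq:rate}
d_i=\max\Big\{d:\ \frac{\lambda_d}{d}\ge\frac{\lambda_i}{n}\Big\}\quad(i\le n),
\qquad
r_n=\frac1n\sum_{i\le n}\lambda_id_i+\sum_{i>n}\lambda_i .
\end{equation}
Theorems \ref{th:upper} and \ref{th:lower} show that $r_n$ is the minimax squared error for recovering the contributions of the sources. The estimator needs no knowledge of the eigenvalues, the number of sources or any constant in the assumptions. Formula \eqref{eq:rate} also settles the choice of dimension: the $i$th principal component score should be unmixed within the span of the first $d_i$ scores. No single dimension can replace these. For mixtures of randomly scaled Brownian motions the optimal rate is $n^{-2/3}$, whereas truncation followed by an affine equivariant method cannot improve on $n^{-1/2}$ (Theorem \ref{th:trunc}).

The main structural fact is Lemma \ref{lem:stable}. Under a condition on the kurtosis of \citet{Mardia}, the fourth cross-cumulant operators are jointly bounded below, and they remain so after compression to \emph{any} sufficiently rich subspace. This matters because principal subspaces need not respect the decomposition into sources, so that the truncated data follow no independent component model.

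Several ingredients come from earlier work. Dependence through energies is the basis of the independent subspace model of \citet{HH}. Lemma \ref{lem:centre} is a Hilbert space version of the description of a form by its centre \citep{Harrison}. Finding blocks from an element of an approximate commutant is a known method for matrices \citep{MM,CL}. The superlinear contraction of cumulant iterations is familiar from FastICA \citep{HO}. In supervised operator learning, \citet{JLBY} showed the value of regularizing each output frequency differently and obtained rates with two regimes; see also \citet{CSA}.

Section \ref{sec:frame} gives the model and the structural lemmas. The estimator is constructed in Section \ref{sec:method} and its optimality is stated in Section \ref{sec:rates}. Section \ref{sec:ex} has examples and Section \ref{sec:disc} discusses the scope of the results. All proofs are in the Appendix.

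\section{Theoretical framework}\label{sec:frame}

\subsection{The model and the loss}

Let $\cH=\cH_1\times\cdots\times\cH_p$, $p\ge2$, be a product of non-zero separable real Hilbert spaces, at least one of which is infinite-dimensional. Write $J_k$ for the projection onto $\cH_k$. Let $Z=(Z_1,\dots,Z_p)$ be a centred random element of $\cH$ with independent components and $\E\|Z\|^2<\infty$. Its covariance operator is assumed to be injective, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For real $x\ge 0$ put $t_x=\sum_{j>x}\lambda_j$. We observe $n$ independent copies of
\[
X=AZ,\qquad A\in\cA_M=\{A:\ \|A\|\le M,\ \|A^{-1}\|\le M\}.
\]
This is the model of \citet{VLNO} with unmixing operator $A^{-1}$. Our estimator uses only the inner product of $\cH$, so the number of recorded curves need not equal $p$.

The contribution of the $k$th source to $X$ is $P_kX$, where $P_k=AJ_kA^{-1}$. An estimator is a possibly randomized, data-dependent list of bounded operators $\hat P_1,\dots,\hat P_{\hat p}$. Its loss is $L=\infty$ if $\hat p\ne p$, and otherwise
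\[
L=\min_{\pi}\sum_{k=1}^p\big\|(\hat P_{\pi(k)}-P_k)\Sigma_X^{1/2}\big\|_{\HS}^2 ,
\]
where $\Sigma_X$ is the covariance operator of $X$ and $\pi$ ranges over permutations. Thus $L$ is the mean squared error made in separating a new observation.

\subsection{The score space and the fourth cross-cumulant operators}

Let $\cK$ be the closure in $L^2$ of the variables $\ip uX_\cH$, $u\in\cH$. We call its elements \emph{scores} and write $\ip\xi\eta=\E(\xi\eta)$ and $|\xi|^2=\E\xi^2$. The space $\cK$ does not depend on $A$. It is the orthogonal sum of the score spaces $\cK_k$ of the sources, and the orthogonal projection $\Pi_k$ onto $\cK_k$ satisfies
\begin{equation}\label{eq:Pi}
\Pi_k\ip uX_\cH=\ip u{P_kX}_\cH=\ip{P_k^*u}X_\cH,\qquad \|P_k\|\le M^2 .
\end{equation}
Other closed subspaces of $\cK$ are denoted by the same letter as their orthogonal projections.

Let $T(\xi_1,\xi_2,\xi_3,\xi_4)$ be the joint fourth cumulant of four scores, and define the cross-cumulant operator $\cC(\xi,\eta)$ by $\ip{\cC(\xi,\eta)v}{w}=T(\xi,\eta,v,w)$. By independence,
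\begin{equation}\label{eq:block}
T=0\quad\text{whenever one argument is in $\cK_k$ and another is in $\cK_k^\perp$.}
\end{equation}

\begin{assumption}\label{as:mom}
There is $\kappa<\infty$ such that $\E\xi^8\le\kappa|\xi|^8$ for all $\xi\in\cK$.
\end{assumption}

It suffices to check this for each source. It makes $T$ a bounded form, so that $\cC(\xi,\eta)$ is a bounded self-adjoint operator.

\begin{assumption}\label{as:irr}
For each $k$, the form $T$ does not vanish identically on $\cK_k$, and $\cK_k$ is not the orthogonal sum of two non-zero closed subspaces $F,F'$ with $\cC(\xi,\eta)=0$ for all $\xi\in F$, $\eta\in F'$.
\end{assumption}

In words, fourth cumulants detect each source and do not split it further. For a scalar source this is the usual condition of non-zero excess kurtosis. Different sources may have the same distribution.

For a subspace $F\subset\cK$ with orthonormal basis $\xi_1,\dots,\xi_d$, Mardia's kurtosis is $\beta(F)=\E(\xi_1^2+\dots+\xi_d^2)^2$.

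\begin{assumption}\label{as:shell}
For each $k$ with $\dim\cK_k=\infty$,
\[
\sup_{d\ge1}\ \inf_{F\subset\cK_k,\ \dim F=d}\ \frac{\beta(F)-d^2}{d}=\infty .
\]
\end{assumption}

The numerator is the variance of $\sum_i\xi_i^2$, which is $O(d)$ for independent scores. The assumption therefore asks that the energies of the scores within one source vary together.

A \emph{family} is a finite or infinite sequence of scores $z=(z_a)$ with $|z|^2=\sum_a|z_a|^2<\infty$. Families form the Hilbert space $\ell^2(\cK)$, on which operators of $\cK$ act termwise. A family is \emph{total} if its span is dense in $\cK$. The three assumptions are in force in the rest of this section and in Section \ref{sec:method}.

\begin{lemma}\label{lem:stable}
Let $z^\circ$ be a total family. There are $\gamma>0$ and a neighbourhood $\mathcal U$ of the identity in the strong operator topology such that
\[
\sum_{a,b}|E\,\cC(z_a,z_b)v|^2\ge\gamma^2|v|^2
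\]
for every family $z$ with $|z-z^\circ|\le\gamma$, every orthogonal projection $E\in\mathcal U$ and every $v\in E$.
\end{lemma}

The next lemma identifies the sources through linear equations.

\begin{lemma}\label{lem:centre}
Let $z$ be a total family, and let $y$ be a family such that, for all indices,
\[
\ip{y_a}{z_b}=\ip{z_a}{y_b},\qquad T(y_a,z_b,z_c,z_e)=T(z_a,y_b,z_c,z_e).
\]
Then $y=Bz$ with $B=\sum_kc_k\Pi_k$ for some real $c_1,\dots,c_p$.
\end{lemma}

\section{Independent component analysis in $\cH$}\label{sec:method}

In the lemmas of this section, $A=A_n$ is any sequence in $\cA_M$ for which $A_n^*A_n$ converges in the weak operator topology, and $n$ may run through a subsequence. Every sequence in $\cA_M$ has such a subsequence, and this will give uniformity over $\cA_M$. The positive constants $c,C$ may depend on the law of $Z$, on $M$ and on the limit. None of them enters the estimator.

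\subsection{Sample quantities}

Let $m=\lfloor n/60\rfloor$. Let $\hat\Sigma$ be the average of $X\otimes X$ over the first $m$ observations, with eigenpairs $(\hat\lambda_i,\hat\phi_i)$ in decreasing order, and let $Q$ be the projection onto its kernel. Put $x_i=\ip{\hat\phi_i}X_\cH$ if $\hat\lambda_i>0$ and $x_i=0$ otherwise. Here $X$ is a generic observation, so that $x_i$ is a data-dependent element of $\cK$. Define
\[
E_d=\operatorname{span}(x_1,\dots,x_d),\qquad
\hat d_i=\max\{d\le m:\hat\lambda_d/d\ge\hat\lambda_i/m\}\quad(i\le m).
\]
Note that $\hat d_i\ge i$. We also fix the family
\[
z=(\hat\lambda_a^{1/2}x_a)_{a\le q},\qquad q=\lfloor m^{1/10}\rfloor .
\]

\begin{lemma}\label{lem:pca}
There are numbers $\theta=\theta_n\ge0$ such that, with $\omega_d=2\hat\lambda_{d+1}+\theta$ and with probability tending to one,
\[
|x_i|^2\le2\hat\lambda_i+\theta,\qquad
|(I-E_d)\ip uX_\cH|^2\le\omega_d\|u\|^2,\qquad \omega_d\le C/d
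\]
for all $i,d\le m$ and $u\in\cH$. Moreover,
\[
m\theta+\tr(Q\Sigma_XQ)+\frac1m\sum_{i\le m}\hat\lambda_i\hat d_i=O_P(r_n).
\]
\end{lemma}

A \emph{batch} of size $N$ consists of $N$ pairs of previously unused observations. Let $\ip\xi\eta_N$ be the average of $\xi\eta$ over the first members of the pairs, with norm $|\cdot|_N$. Let $\hat T(\xi_1,\dots,\xi_4)$ be the average of
\[
\xi_1\xi_2\xi_3\xi_4-\xi_1\xi_2\xi_3'\xi_4'-\xi_1\xi_3\xi_2'\xi_4'-\xi_1\xi_4\xi_2'\xi_3',
\]
where a prime denotes evaluation at the second member. This is unbiased for $T$, with variance at most $CN^{-1}\prod_i|\xi_i|^2$. On $E_d$, define the operator $\hat\cC(\xi,\eta)$ by $\ip{\hat\cC(\xi,\eta)v}w_N=\hat T(\xi,\eta,v,w)$ for $v,w\in E_d$. Any step that meets a degenerate empirical inner product returns zero.

\subsection{Splitting a single score}

The following routine splits a score $x\in E_d$ into its source contributions. Its other inputs are an integer $N\ge d$ and families $y_1,\dots,y_{p'}$, which are meant to approximate $\Pi_1z,\dots,\Pi_pz$.

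\medskip\noindent\textbf{Splitting routine.}
Start from $v_1=\dots=v_{p'}=0$. For $j=\lfloor(N/d)^{1/3}\rfloor,\dots,2,1$, in this order, take two batches of size $\lceil N/j^2\rceil$. They give operators $\hat\cC'$ and $\hat\cC''$ on $E_d$. Put
\[
\hat G_k=\sum_{a,b}\hat\cC'(y_{ka},y_{kb})\,\hat\cC''(y_{ka},y_{kb}),\qquad \hat G=\sum_k\hat G_k,
\]
and replace each $v_k$ by $v_k-j^{-1/2}(\hat Gv_k-\hat G_kx)$.
\medskip

The routine uses at most $11N$ observations. The error of the input families affects its output only to second order.

\begin{lemma}\label{lem:split}
There are positive constants $\varepsilon_*,c_0,d_*$ such that the following holds on an event that depends on the first $m$ observations and has probability tending to one. Suppose that $p'=p$, that $d_*\le d\le c_0N$, $N\le m$, that $x=\ip uX_\cH\in E_d$, and that
\[
\varepsilon^2:=\sum_k|y_k-\Pi_kz|^2\le\varepsilon_*^2 .
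\]
Conditionally on the inputs, the outputs agree, outside an event of probability $Ce^{-cN^{1/3}}$, with random scores $v_k$ satisfying
\[
\E|v_k-\Pi_kx|^2\le C\big\{(d/N+\varepsilon^4)|x|^2+\omega_d\|u\|^2\big\}.
\]
\end{lemma}

\subsection{Finding the sources and their number}

Steps 1--3 below are run for every candidate number $p'\le\log m$, with the same batches for all candidates.

\medskip\noindent\textbf{Step 1.}
Take a batch of size $m$, and put $\zeta=\sum_ag_az_a$ with independent standard normal numbers $g_a$. Among the operators $B$ on $E_q$ that are self-adjoint for $\ip\cdot\cdot_m$, let $\hat B$ minimize
\begin{equation}\label{eq:ls}
\sum_a|Bz_a-\ip\zeta{z_a}_m\zeta|_m^2
+\sqrt q\sum_{a,b,c,e}\big\{\hat T(Bz_a,z_b,z_c,z_e)-\hat T(z_a,Bz_b,z_c,z_e)\big\}^2 .
\end{equation}
Give the eigenvalue of $\hat B$ with spectral projection $D$ the weight $\sum_a|Dz_a|_m^2$. Divide the eigenvalues into $p'$ classes by optimal weighted $p'$-means. Let $y_k$ be the image of $z$ under the spectral projection of the $k$th class.

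\medskip\noindent\textbf{Step 2.}
For $j=\lceil\log_2m\rceil,\dots,1$, apply the splitting routine to every $z_a$, with the current families, $d=\lceil\sqrt m\rceil$, $N=\lceil m/j^2\rceil$ and batches common to all $a$. After each round, replace $y_{ka}$ by the $k$th output for $z_a$.

\medskip\noindent\textbf{Step 3.}
Take a batch of size $m$. Let $F$ be the span of all $z_a$ and $y_{ka}$, let $(f_i)$ be an empirically orthonormal basis of $F$, and put
\[
\hat\Delta(y,y')^2=\sum_{a,b}\ip{y_a}{y_b'}_m^2+\sum_{a,b,i,j}\hat T(y_a,y_b',f_i,f_j)^2 .
\]
Accept $p'$ if, for all $k$ and all $l\ne k$,
\[
1/\log m\le|y_k|_m\le2|z|_m,\qquad
\hat\Delta(y_k,z-y_k)\le m^{-1/8},\qquad \hat\Delta(y_k,y_l)\le m^{-1/8}.
\]
Let $\hat p$ be the largest accepted candidate, or $1$ if there is none.

\begin{lemma}\label{lem:init}
For $p'=p$ and a suitable labelling, the families produced by Step 2 satisfy $\sum_k|y_k-\Pi_kz|^2=O_P(m^{-1/2})$.
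\end{lemma}

\begin{lemma}\label{lem:number}
$\Prob(\hat p=p)\to1$.
\end{lemma}

\subsection{The estimator}

\noindent\textbf{Step 4.}
Use the families of the candidate $\hat p$. For every $i$ with $\hat\lambda_i>0$, apply the splitting routine to $x_i$ with $d=\hat d_i$, $N=m$ and batches common to all $i$. Call the outputs $v_{ki}$. Using a last batch of size $m$, replace $v_{ki}$ by zero if $|v_{ki}|_m^2>8|x_i|_m^2$. Each $v_{ki}$ is a bounded linear functional of $X$, and we define $\hat P_k$ by
\[
\hat P_kX=\sum_iv_{ki}\,\hat\phi_i .
\]

For large $n$ the procedure uses at most $60m\le n$ observations. It consists of matrix operations, the linear least squares problem \eqref{eq:ls}, and clustering on the line, which is solved by dynamic programming. Given the inner products of the observations, its cost is polynomial in $n$.

\section{Optimal rates of convergence}\label{sec:rates}

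\subsection{The minimax rate}

\begin{theorem}\label{th:upper}
Let $Z$ satisfy Assumptions \ref{as:mom}--\ref{as:shell}. For every $M\ge1$, the estimator of Section \ref{sec:method} satisfies
\[
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_{A\in\cA_M}\Prob_A(L>Rr_n)=0 .
\]
\end{theorem}

For the lower bounds, let every $\cH_k$ be infinite-dimensional. Let $k(j)\in\{1,\dots,p\}$ be the residue of $j$ modulo $p$, and take an orthonormal basis of $\cH$ with $e_j\in\cH_{k(j)}$. For any positive, non-increasing and summable sequence $(\lambda_j)$, put
\begin{equation}\label{eq:Zstar}
Z^*=\sum_j(\lambda_jV_{k(j)})^{1/2}g_je_j .
\end{equation}
Here the $g_j$ are standard normal, the $V_k$ are uniform on $\{1/2,3/2\}$, and all are independent. The covariance eigenvalues of $Z^*$ are the $\lambda_j$, and it satisfies the three assumptions; see Section \ref{sec:ex}.

\begin{theorem}\label{th:lower}
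Let $Z=Z^*$ and $M>1$. There is $c>0$ such that, for all large $n$, every estimator satisfies
\[
\sup_{A\in\cA_M}\Prob_A(L\ge cr_n)\ge1/16 ,
\]
even if it is allowed to depend on the law of $Z$.
\end{theorem}

If $\lambda_j\asymp j^{-\alpha}$ with $\alpha>1$, then $d_i\asymp(ni^\alpha)^{1/(\alpha+1)}$. Hence $r_n\asymp n^{-\alpha/(\alpha+1)}\sum_{i\le n}i^{-\alpha^2/(\alpha+1)}+n^{1-\alpha}$. With $\varphi=(1+\sqrt5)/2$ this gives
\[
r_n\asymp
\begin{cases}
n^{-(\alpha-1)},&1<\alpha<\varphi,\\
n^{-(\alpha-1)}\log n,&\alpha=\varphi,\\
n^{-\alpha/(\alpha+1)},&\alpha>\varphi .
\end{cases}
\]
If $\lambda_j\asymp e^{-\alpha j}$ with $\alpha>0$, then $r_n\asymp n^{-1}\log n$.

\subsection{Choosing a single value of $d$}

A \emph{truncation method} of order $d$ computes matrices $\hat Q_1,\dots,\hat Q_p$ from the first $d$ principal component scores of the sample, and extends them by zero to $\cH$. We give it the population principal components. We require affine equivariance: transforming the $d$-vectors by an invertible matrix $B$ changes the unordered list $(\hat Q_k)$ to $(B\hat Q_kB^{-1})$. FOBI and JADE, followed by a grouping based on the estimated scores, are of this type.

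\begin{theorem}\label{th:trunc}
Let $Z=Z^*$ and $A=I$, with principal components $e_1,e_2,\dots$. There is $c>0$ such that, for all $n$ and $d$, every truncation method of order $d$ satisfies
\[
\Prob\big[L\ge c\{\min(1,d/n)+t_d\}\big]\ge1/32 .
\]
\end{theorem}

For $\lambda_j\asymp j^{-\alpha}$ this bound is at least of order $n^{-(\alpha-1)/\alpha}$ for every sequence $d=d(n)$. It exceeds $r_n$ by a power of $n$ for every $\alpha>1$.

\subsection{The role of Assumption \ref{as:shell}}

The decay of the eigenvalues and the first two assumptions do not imply any rate.

\begin{theorem}\label{th:slow}
Let $\alpha>1$, $M>1$ and $0<\rho_n\to0$. There is $Z$ with $\lambda_j=j^{-\alpha}$, satisfying Assumptions \ref{as:mom} and \ref{as:irr}, such that every sequence of estimators has
\[
\liminf_{n\to\infty}\ \sup_{A\in\cA_M}\Prob_A(L\ge\rho_n)\ge1/2 .
\]
\end{theorem}

\section{Examples}\label{sec:ex}

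Suppose that a source is centred Gaussian given some latent variables, and let $\Gamma(\xi,\eta)$ be the conditional covariance of two of its scores. Then
\begin{equation}\label{eq:condgauss}
T(\xi,\xi,\eta,\eta)=\cov\{\Gamma(\xi,\xi),\Gamma(\eta,\eta)\}+2\var\Gamma(\xi,\eta).
\end{equation}
If the first term on the right is positive for all non-zero $\xi,\eta$, then Assumption \ref{as:irr} holds for this source. If it is at least $c|\xi|^2|\eta|^2$, then Assumption \ref{as:shell} holds too, because
\[
\beta(F)-d^2=2d+\sum_{i,j}T(\xi_i,\xi_i,\xi_j,\xi_j)\ge cd^2 .
\]

All three assumptions therefore hold for an elliptical source $V^{1/2}G$, where $G$ is Gaussian and $V>0$ is independent of $G$ and non-constant, with $\E V^4<\infty$. This covers \eqref{eq:Zstar} and $t$-processes with more than eight degrees of freedom.

They also hold for a stochastic volatility source $Z_k(t)=\int_0^tV(s)^{1/2}dW(s)$ in $L^2[0,1]$. Here $V$ is independent of the Brownian motion $W$, with $\E V(s)=1$, $\sup_s\E V(s)^4<\infty$ and $\inf_{s,t}\cov\{V(s),V(t)\}>0$. Indeed, every score has the form $\xi=\int fV^{1/2}dW$, and $\Gamma(\xi,\xi)=\int f^2V$. For such sources $\lambda_j\asymp j^{-2}$. They can thus be separated at the rate $n^{-2/3}$ from $X(t)=\mathbf A(t)Z(t)$, where the matrix function $\mathbf A(t)$ need only be measurable, bounded and boundedly invertible.

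Finite-dimensional sources satisfying Assumptions \ref{as:mom} and \ref{as:irr} may be added to any of these examples.

\section{Discussion}\label{sec:disc}

The results remove the finite-dimensional restriction on the mixing and, in the resulting model, resolve both the choice of dimension and the grouping of the scores. Three limits of their scope should be noted.

First, Assumption \ref{as:irr} excludes an independent Gaussian component. Our model therefore does not contain those in which finitely many signals are accompanied by a Gaussian remainder. We do not know whether the rate $r_n$ persists when one source is arbitrary.

Second, the upper bound is uniform in the mixing operator, but its constants depend on the law of the sources. The lower bound shows that $r_n$ cannot be improved as a function of the eigenvalues. Particular source laws may allow faster rates.

Third, the curves are assumed to be fully observed. The sample splitting was designed for the proofs, and we make no claim about its performance in small samples.

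\appendix
\section{Proofs of results}

We use repeatedly that $T$ is non-degenerate. The closed subspace $\{v:T(v,\cdot,\cdot,\cdot)=0\}$ is invariant under each $\Pi_k$ by \eqref{eq:block}. It meets each $\cK_k$ trivially by Assumption \ref{as:irr}, and so it is zero.

\begin{proof}[Proof of Lemma \ref{lem:stable}]
The strong operator topology is metrizable on bounded sets. If the claim fails, there are therefore projections $E_n\to I$ strongly and unit vectors $v_n\in E_n$ such that $E_n\cC(z_a^\circ,z_b^\circ)v_n\to0$ for all $a,b$. By totality and boundedness,
\[
E_n\cC(\xi,\eta)v_n\to0\qquad\text{for all }\xi,\eta\in\cK .
\]
Any weak limit point $v$ of $(v_n)$ then has $T(\xi,\eta,v,w)=0$ for all $w$. Hence $v_n\to0$ weakly. Taking the inner product with $v_n$ also gives $T(\xi,\xi,v_n,v_n)\to0$.

Along a subsequence, $|\Pi_kv_n|^2\ge1/p$ for a fixed $k$. The unit vectors $w_n=\Pi_kv_n/|\Pi_kv_n|$ tend weakly to zero, so $\dim\cK_k=\infty$. For $\xi\in\cK_k$, \eqref{eq:block} gives
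\[
\cov(\xi^2,w_n^2)=T(\xi,\xi,w_n,w_n)+2\ip\xi{w_n}^2\to0 .
\]
Given $d$, we can thus choose successively $d$ of the $w_n$ whose pairwise inner products, and the covariances of whose squares, are as small as we wish. Orthonormalizing them changes them arbitrarily little in $L^2$, and hence in $L^4$. Their span $F$ can therefore be made to satisfy $\beta(F)-d^2\le d\sqrt\kappa+1$. This contradicts Assumption \ref{as:shell}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:centre}]
By totality, $\cC(y_a,z_b)=\cC(z_a,y_b)$. For finite sums $\xi=\sum h_az_a$ and $v=\sum h_ay_a$ we get
\[
\cC(z_b,z_c)v=\cC(v,z_b)z_c=\cC(\xi,y_b)z_c .
\]
Lemma \ref{lem:stable} with $E=I$ yields $\gamma|v|\le C|y||z||\xi|$. Thus $\xi\mapsto v$ is well defined and extends to a bounded operator $B$. By the hypotheses, $B$ is self-adjoint and commutes with every $\cC(\xi,\eta)$.

By \eqref{eq:block} and non-degeneracy, $\cK_k$ is the closed span of the ranges of the $\cC(\xi,\eta)$ with $\xi,\eta\in\cK_k$. It is therefore invariant under $B$. A spectral subspace $F$ of $B|_{\cK_k}$ is invariant under every $\cC(\xi,\eta)$. By the symmetry of $T$, this means that $\cC(v,w)=0$ for $v\in F$ and $w\perp F$. Assumption \ref{as:irr} forces $F=0$ or $F=\cK_k$, so $B$ is scalar on $\cK_k$.
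\end{proof}

The next lemma is a standard lower-tail bound, in the spirit of \citet{KM}.

\begin{lemma}\label{lem:tail}
There is $c_1=c_1(\kappa)>0$ with the following property. Let a centred random element of a Hilbert space have covariance $\Sigma$ and scores satisfying Assumption \ref{as:mom}. Let $\hat\Sigma$ be its empirical second moment from $N$ observations. If $\tr\{\Sigma(\Sigma+\theta I)^{-1}\}\le c_1N$, then $\Sigma\le2\hat\Sigma+\theta I$ with probability at least $1-e^{-c_1N}$. The value $\theta=0$ is allowed if $\Sigma$ is invertible.
\end{lemma}

\begin{proof}
It suffices to prove $\ip u{\hat\Sigma u}\ge1/2$ for all $u$ with $\ip u{\Sigma u}=1$ and $\theta\|u\|^2\le1$. Put $f(t)=\min(t^2,4\sqrt\kappa)$. For the score $\xi_u$ of such a $u$, we have $\E f(\xi_u)\ge1-\E\xi_u^4/(4\sqrt\kappa)\ge3/4$. Since $\ip u{(\Sigma+\theta I)u}\le2$, symmetrization, contraction and the Cauchy--Schwarz inequality bound the expected uniform deviation of the empirical mean of $f(\xi_u)$ by $C(\kappa)\sqrt{c_1}$. This is at most $1/8$ for small $c_1$. By the bounded differences inequality, a further deviation of $1/8$ has probability at most $e^{-c_1N}$, after decreasing $c_1$.
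\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pca}]
By \eqref{eq:rate}, the $d_i$ are non-decreasing and
\begin{equation}\label{eq:di}
i\le d_i\le n,\qquad \lambda_{d_i+1}\le2\lambda_id_i/n,\qquad \sum_j\lambda_j\min(1,j/n)\le r_n .
\end{equation}
Let $s=\lfloor c_1m/2\rfloor$ and $\theta=M^2t_s/s$. The $j$th eigenvalue of $\Sigma_X$ is at most $M^2\lambda_j$, so $\tr\{\Sigma_X(\Sigma_X+\theta I)^{-1}\}\le2s$. By Lemma \ref{lem:tail}, $\Sigma_X\le2\hat\Sigma+\theta I$ with probability tending to one. Apply this to $\hat\phi_i$, and to the part of $u$ orthogonal to the eigenvectors that define $E_d$. This gives the first two inequalities. The third follows from $\hat\lambda_{d+1}\le\tr\hat\Sigma/d$. On the same event, \eqref{eq:di} gives $m\theta\le Ct_s\le Cr_n$ and
\[
\tr(Q\Sigma_XQ)\le\sum_j\min(\theta,M^2\lambda_j)\le s\theta+M^2t_s\le Cr_n .
\]

For the last term, distinguishing the cases $\hat d_i\le2d_i$ and $\hat d_i>2d_i$ shows that
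\[
\hat\lambda_i\hat d_i/m\le w_i\hat\lambda_i+\hat\lambda_{2d_i+1},\qquad w_i=\min(1,2d_i/m).
\]
Put $w_i=1$ for $i>n$. The $\hat\lambda_j$ are at most $M^2$ times the eigenvalues of the empirical second moment $\hat\Sigma_Z$ of the sources. Ky Fan's principle therefore gives $\E\sum_{j>d}\hat\lambda_j\le M^2t_d$ for all $d\ge0$. As $(w_i)$ is non-decreasing, summation by parts yields $\E\sum w_i\hat\lambda_i\le M^2\sum w_i\lambda_i\le Cr_n$.

Next compress $\hat\Sigma_Z$ to the complement of the first $d\le n$ population eigenvectors. The expected squared Hilbert--Schmidt error of this compression is at most $\sqrt\kappa\,t_d^2/m$. Interlacing and Weyl's inequality give
\[
\E\hat\lambda_{2d+1}\le C\Big(\lambda_{d+1}+\frac{t_d}{\sqrt{nd}}\Big)
\le C\Big(2\lambda_{d+1}+\frac{t_{\sqrt{nd}}}{\sqrt{nd}}\Big).
\]
Take $d=d_i\ge i$ and sum over $i\le n$. The first terms contribute at most $Cr_n$ by \eqref{eq:di}. So do the second, since
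\[
\sum_{i\le n}\frac{t_{\sqrt{ni}}}{\sqrt{ni}}
=\sum_j\lambda_j\sum_{i\le n,\ i<j^2/n}\frac1{\sqrt{ni}}
\le2\sum_j\lambda_j\min(1,j/n).\qedhere
\]
\end{proof}

\paragraph{Convergence of the family $z$.}
The following observation is used in the next three proofs. The map $\iota:\cH\to\cK$, $\iota u=\ip uZ_\cH$, is Hilbert--Schmidt and has dense range. Hence $\Omega_n=\iota A_n^*A_n\iota^*$ converges in trace norm to an injective operator $\Omega\ge M^{-2}\iota\iota^*$. Let $\hat\Sigma^{(q)}$ be the rank $q$ truncation of $\hat\Sigma$. Then
\[
W_n:=\sum_az_a\otimes z_a=\iota A_n^*\hat\Sigma^{(q)}A_n\iota^*,\qquad
\Omega_n^2=\iota A_n^*\Sigma_XA_n\iota^* ,
\]
and $\|\hat\Sigma^{(q)}-\Sigma_X\|\to0$ in probability. Thus $W_n\to\Omega^2$ in trace norm. The inequality $\|W^{1/2}-W'^{1/2}\|_\HS^2\le\|W-W'\|_1$ for positive operators \citep{PS} gives $W_n^{1/2}\to\Omega$ in Hilbert--Schmidt norm, in probability.

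Fix an orthonormal basis $(\psi_a)$ of $\cK$. By the polar decomposition, the family $(W_n^{1/2}\psi_a)$ is obtained from $z$ by applying an isometry $\mathbb R^q\to\ell^2$ to the index $a$. Applying this isometry to all families changes neither their norms, nor the sums that define the procedure, nor the law of $\zeta$. We may therefore assume that, in probability,
\begin{equation}\label{eq:core}
z\to z^\circ:=(\Omega\psi_a)\ \text{ in }\ell^2(\cK),\qquad \zeta\to\zeta^\circ:=\sum_ag_az_a^\circ .
\end{equation}
The family $z^\circ$ is total. By Lemma \ref{lem:pca}, there is $d_*$ such that, with probability tending to one, Lemma \ref{lem:stable} applies to $z$ and to every closed subspace containing $E_{d_*}$.

\begin{proof}[Proof of Lemma \ref{lem:split}]
Write $E=E_d$, and define on $E$ the operators
\[
G_l=\sum_{a,b}\{E\,\cC(y_{la},y_{lb})E\}^2,\qquad G=\sum_lG_l .
\]
By \eqref{eq:block}, $\sum_l\cC(\Pi_lz_a,\Pi_lz_b)=\cC(z_a,z_b)$. Lemma \ref{lem:stable} and the triangle inequality give $\ip{Gv}v^{1/2}\ge p^{-1/2}(\gamma-C\varepsilon)|v|$. For small $\varepsilon_*$ we thus have $cI\le G\le CI$. Let $v^*=G^{-1}G_kx$, so that $|v^*|\le C|x|$.

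\emph{Bias.} The score $\xi_l=\Pi_kx-\delta_{kl}x$ is orthogonal to $\cK_l$. By \eqref{eq:block},
\[
\cC(y_{la},y_{lb})\xi_l=\cC(y_{la}-\Pi_lz_a,\ y_{lb}-\Pi_lz_b)\xi_l .
\]
Also $G(E\Pi_kx-v^*)=\sum_lG_lE\xi_l$ and $E\xi_l=\xi_l-(I-E)\Pi_kx$. Together with \eqref{eq:Pi} and Lemma \ref{lem:pca}, these identities give
\begin{equation}\label{eq:bias}
|v^*-\Pi_kx|\le C\{\varepsilon^2|x|+|(I-E)\Pi_kx|\}\le C(\varepsilon^2|x|+\omega_d^{1/2}\|u\|).
\end{equation}

\emph{Noise.} Let $s=\lfloor(N/d)^{1/3}\rfloor$, $h=\sqrt{d/N}$ and $N_j=\lceil N/j^2\rceil$. For $j\le s$ we have $N_j\ge N^{1/3}$ and $d/N_j\le c_0^{1/3}$. For one batch, let $S$ be the operator on $E$ with $\ip{Sv}w=\ip vw_{N_j}$. If $c_0$ is small, Lemma \ref{lem:tail} gives $S\ge I/2$ except with probability $e^{-c_1N_j}$. On the exceptional event, replace $\hat\cC$ by $E\cC E$. This alters the outputs with probability at most $Ce^{-cN^{1/3}}$.

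Let $D$ represent the form $\hat T(\xi,\eta,\cdot,\cdot)$ on $E$ in the population inner product. Its mean is $D_0=E\cC(\xi,\eta)E$. When $S\ge I/2$,
\[
\hat\cC(\xi,\eta)-D_0=S^{-1}\{(D-D_0)+(I-S)D_0\}.
\]
Summing variances over an orthonormal basis of $E$ gives, for fixed $v\in E$,
\[
\E|\{\hat\cC(\xi,\eta)-D_0\}v|^2\le C(d/N_j)|\xi|^2|\eta|^2|v|^2 .
\]
The two batches are independent and $\sum_{a,b}|y_{la}|^2|y_{lb}|^2\le C$. Minkowski's inequality therefore yields $\{\E|(\hat G_l-G_l)v|^2\}^{1/2}\le Cjh|v|$ in round $j$.

Let $a_j$ be the root mean square of $|v_k-v^*|$ before round $j$, and let $a_0$ be its final value. The current iterate is independent of the new batches, so
\[
a_{j-1}\le\big(\|I-j^{-1/2}G\|+C\sqrt j\,h\big)a_j+C\sqrt j\,h|x|,\qquad a_s\le C|x| .
\]
Since $j\le s$, we have $\sqrt j\,h\le1/j$. The factor in brackets is thus bounded, and it is at most $1-cj^{-1/2}$ once $j$ exceeds a constant. It follows that
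\[
a_0\le Ce^{-c\sqrt s}|x|+Ch|x|\sum_{j\ge1}\sqrt j\,e^{-c\sqrt j}\le Ch|x| .
\]
Combine this with \eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:init}]
\emph{The limit of Step 1.} Put $\mu_k=|\Pi_kz^\circ|^2>0$ and $\tau=(\ip{\zeta^\circ}{z_a^\circ}\zeta^\circ)_a$. The projection of $\tau$ onto the span of the orthogonal families $\Pi_kz^\circ$ is $B_*z^\circ$, where
\[
B_*=\sum_kc_k\Pi_k,\qquad c_k=\ip{\Omega^2\zeta^\circ}{\Pi_k\zeta^\circ}/\mu_k .
\]
For $k\ne l$, the difference $c_k-c_l$ is a continuous quadratic form in $\zeta^\circ$ that is positive on $\cK_k\setminus\{0\}$. As $\zeta^\circ$ is Gaussian with injective covariance, the $c_k$ are almost surely distinct.

On $E_q$, let $S$ represent the empirical inner product. Summing variances shows that $\|S-I\|$ and the Hilbert--Schmidt norm of $\hat T-T$ are $O_P(q^2/\sqrt m)=O_P(q^{-3})$. The map $S^{1/2}$ is an isometry from the empirical to the population inner product. Transport \eqref{eq:ls} by this map. The objective keeps its form, with the population inner product and with $z,\zeta,\hat T$ replaced by $\tilde z,\tilde\zeta,\tilde T$, which are within $O_P(q^{-3})$ of $z,\zeta,T|_{E_q}$. Let $B_n$ be the transported minimizer, extended by zero to a self-adjoint operator on $\cK$.

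Compare it with $E_qB_*E_q$. By \eqref{eq:Pi} and Lemma \ref{lem:pca}, $|E_qB_*\tilde z-B_*z|^2=O_P(1/q)$. Since $T(B_*\xi,\eta,\cdot,\cdot)=T(\xi,B_*\eta,\cdot,\cdot)$, the penalty of this competitor is $O_P(q^{-1/2})$. The minimum is therefore at most $|B_*z^\circ-\tau|^2+o_P(1)$.

To prove convergence in probability, we may pass to subsequences along which these errors vanish almost surely, and argue pathwise. The families $B_n\tilde z$ are bounded. The penalty is bounded and $\sqrt q\to\infty$, so every weak limit point satisfies the equations of Lemma \ref{lem:centre} with $z^\circ$. It thus lies in the span of the $\Pi_kz^\circ$. By lower semicontinuity it is no farther from $\tau$ than $B_*z^\circ$, and hence equals $B_*z^\circ$. The distances to $\tau$ converge as well, so $B_n\tilde z\to B_*z^\circ$ in norm.

\emph{The classes.} Let $\xi\in\cK_k$, and approximate it by a finite sum $\xi'=\sum h_az_a^\circ$. Then $\xi_n=\sum h_a\tilde z_a\to\xi'$ and
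\[
\limsup|(B_n-c_k)\xi_n|\le2\|B_*\|\,|\xi-\xi'| .
\]
By the spectral theorem, the spectral projection of $B_n$ for any small fixed neighbourhood of $c_k$ therefore converges strongly to $\Pi_k$. The weighted eigenvalue distribution of Step 1 converges weakly to $\sum_k\mu_k\delta_{c_k}$, and its second moment $|B_n\tilde z|^2$ converges to $\sum_k\mu_kc_k^2$. The optimal $p$-means cost thus tends to zero, and the optimal centres converge to the $c_k$. After relabelling, the $k$th class contains all eigenvalues in a fixed neighbourhood of $c_k$, and its projection converges strongly to $\Pi_k$. Hence the output of Step 1 has $\sum_k|y_k-\Pi_kz|^2=o_P(1)$.

\emph{Step 2.} Let $J=\lceil\log_2m\rceil$. Let $\varepsilon_j$ be the error of the families before round $j$, and $\varepsilon_0$ the final error. Condition on everything up to the end of Step 1. Let $b_j$ be the expectation of $\varepsilon_j^2$ restricted to the event that all earlier rounds had input error at most $\varepsilon_*$ and no exceptional event. Apply Lemma \ref{lem:split} to the $q$ original scores $z_a$ and sum, using $\sum_a\hat\lambda_a\le C$. For small $\varepsilon_*$,
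\[
b_{j-1}\le Cj^2m^{-1/2}+C\varepsilon_*^2b_j\le Cj^2m^{-1/2}+b_j/2 .
\]
The probability that some input error exceeds $\varepsilon_*$, or that an exceptional event occurs, is at most
\[
\varepsilon_*^{-2}\sum_jb_j+o(1)\le C(\varepsilon_J^2+J^3m^{-1/2})+o(1)=o_P(1).
\]
Finally, $b_0\le Cm^{-1/2}+2^{-J}\varepsilon_J^2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:number}]
Let $\Delta$ be the population version of $\hat\Delta$ on the same space $F$. We have $\dim F\le(1+\log m)q$. By Markov's inequality, with probability tending to one, the Hilbert--Schmidt errors of the empirical inner product and of $\hat T$ on $F$ are at most $m^{-1/4}$ for all candidates. For bounded families, each of $\Delta,\hat\Delta$ is then at most $C$ times the other plus $Cm^{-1/4}$.

For $p'=p$, Lemma \ref{lem:init} and \eqref{eq:block} show that the relevant values of $\Delta$ are $O_P(q^{1/2}m^{-1/4})=O_P(m^{-1/5})$. Also $|y_k|^2\to\mu_k$. Thus $p$ is accepted with probability tending to one.

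To exclude larger candidates, argue pathwise along subsequences as before. Let $y=y^{(n)}$ be one of the families of an accepted candidate. It is bounded, and $\Delta(y,z-y)\le Cm^{-1/8}$. Since $\ip{y_a}{y_b}$ and $T(y_a,y_b,\cdot,\cdot)$ are symmetric in $a,b$, a weak limit of $y$ satisfies the equations of Lemma \ref{lem:centre}. It is therefore $Bz^\circ$ for some $B=\sum_kc_k\Pi_k$. We show that $B$ is a non-zero projection and that the convergence is in norm.

For a fixed finitely supported $h$, put $\xi_n=\sum h_az_a\to\xi$ and $v_n=\sum h_ay_a$. Then $v_n\to B\xi$ weakly. As $\Delta(y,z-y)\to0$ and $v_n,\xi_n\in F$,
\begin{align*}
|v_n|^2&=\ip{v_n}{\xi_n}+o(1)\to\ip{B\xi}\xi,\\
T(v_n,v_n,v_n,\xi_n)&=T(v_n,\xi_n,\xi_n,\xi_n)+o(1)\to T(B\xi,\xi,\xi,\xi).
\end{align*}
The first line gives $|B\xi|^2\le\ip{B\xi}\xi$ on a dense set, so $0\le c_k\le1$. Let $\nu_k>0$ be the norm of the form $T$ on $\cK_k$. The two lines and \eqref{eq:block} give
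\[
|T(B\xi,\xi,\xi,\xi)|\le\big(\nu_k|\Pi_k\xi|+C|\xi-\Pi_k\xi|\big)\ip{B\xi}\xi^{3/2},
\]
which extends by continuity to all $\xi\in\cK$. The norm of a symmetric multilinear form on a real Hilbert space equals the supremum of its absolute value on the unit diagonal \citep{Banach}. Taking the supremum over unit $\xi\in\cK_k$ yields $c_k\nu_k\le c_k^{3/2}\nu_k$. Hence $c_k\in\{0,1\}$.

The original families have $q$ terms, so $|\sum_a\ip{y_a}{z_a-y_a}|\le\sqrt q\,\Delta(y,z-y)\to0$. Thus $|y|^2\to\sum_a\ip{Bz_a^\circ}{z_a^\circ}=|Bz^\circ|^2$, and the convergence is in norm.

Next apply Lemma \ref{lem:stable} on $F\supset E_q$ to each $y_c$, using
\[
\cC(z_a,z_b)y_c=\cC(y_c,z_a-y_a)z_b+\cC(y_c,y_a)z_b .
\]
This gives $\gamma|y|\le Cm^{-1/8}+C|y|^2$. Acceptance implies $|y|\ge1/(2\log m)$, so $|y|$ is bounded away from zero and $B\ne0$.

If a candidate $p'>p$ were accepted along a subsequence, its first $p+1$ families would yield $p+1$ non-zero projections in the span of the $\Pi_k$. They would be mutually orthogonal, because $\Delta(y_k,y_l)\to0$. This is impossible.
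\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
If the claim failed, there would be sample sizes $n\to\infty$, operators $A_n\in\cA_M$ and numbers $R_n\to\infty$ with $\Prob_{A_n}(L>R_nr_n)$ bounded away from zero. We may assume that $A_n^*A_n$ converges weakly. It therefore suffices to prove $L=O_P(r_n)$ in the setting of Section \ref{sec:method}.

By Lemmas \ref{lem:init} and \ref{lem:number}, we may assume that $\hat p=p$, and the families used in Step 4 have $\varepsilon^4=O_P(1/m)$. For each fixed $d$, $\hat\lambda_d$ is bounded away from zero in probability. Hence $\hat d_i\ge\hat d_1\ge d_*$ with probability tending to one. Condition on everything before Step 4. We claim that, outside an event of vanishing probability, the final scores obey in conditional mean the bound
\begin{equation}\label{eq:row}
|v_{ki}-\Pi_kx_i|^2\le C\{(\hat d_i/m+\varepsilon^4)|x_i|^2+\omega_{\hat d_i}\}.
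\end{equation}

By Lemma \ref{lem:tail} in dimension one and a union bound, we may assume that $|\xi|^2\le2|\xi|_m^2$ in the last batch for all $\xi$ among the $x_i$ and the outputs $v_{ki}$. A retained output then has $|v_{ki}|^2\le16|x_i|_m^2$, and $\E|x_i|_m^2=|x_i|^2$. This proves \eqref{eq:row} when $\hat d_i>c_0m$.

When $\hat d_i\le c_0m$, Lemma \ref{lem:split} gives \eqref{eq:row} before the possible replacement by zero. Its exceptional events have total probability at most $Cme^{-cm^{1/3}}$. If $|v_{ki}-\Pi_kx_i|>|x_i|/2$, replacement increases the squared error by a factor of at most $4$. Otherwise $|v_{ki}|^2\le9|x_i|^2/4$, while replacement requires $|v_{ki}|_m^2>4|x_i|^2$. By Chebyshev's inequality this has probability at most $C/m$, and it costs at most $|x_i|^2$. This proves \eqref{eq:row} in all cases.

The $P_kX$ are uncorrelated and sum to $X$, so
\[
L\le\sum_{k,i}|v_{ki}-\Pi_kx_i|^2+\tr(Q\Sigma_XQ).
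\]
By the definition of $\hat d_i$, $\omega_{\hat d_i}\le4\hat\lambda_i\hat d_i/m+\theta$. The right sides of \eqref{eq:row} therefore sum to at most
\[
C\Big(\frac1m\sum_{i\le m}\hat\lambda_i\hat d_i+m\theta+\varepsilon^4\tr\Sigma_X\Big).
\]
Since $r_n\ge\lambda_1/n$, Lemma \ref{lem:pca} and Markov's inequality finish the proof.
\end{proof}

The next two theorems rest on a form of Assouad's argument. Let $\Lambda=\operatorname{diag}(\lambda_j)$. In the lemma we also allow the finite index set $\{1,\dots,d\}$, $d\ge p$, in \eqref{eq:Zstar}.

\begin{lemma}\label{lem:assouad}
Let $Z=Z^*$ and $M>1$. Let $\mathcal E$ be a finite set of pairs $i<j$ with $k(i)\ne k(j)$, and let $0<h_{ij}\le n^{-1/2}$. For $\sigma\in\{\pm1\}^{\mathcal E}$, let $\Theta_\sigma$ be the skew-symmetric matrix whose entries above the diagonal are $\sigma_{ij}h_{ij}$ on $\mathcal E$ and zero elsewhere. Suppose that
\begin{equation}\label{eq:adm}
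\|\Theta_\sigma\|\le C_0,\qquad\|\Lambda^{1/2}\Theta_\sigma\Lambda^{-1/2}\|\le C_0
\end{equation}
for a proportion at least $15/16$ of the $\sigma$. Put $w=\sum_{\mathcal E}\lambda_ih_{ij}^2$. Then for every estimator there is $A=\Lambda^{1/2}U\Lambda^{-1/2}\in\cA_M$, with $U$ orthogonal, such that $\Prob_A(L\ge cw)\ge1/16$. The constant $c>0$ depends only on $p$, $M$, $C_0$ and an upper bound for $\tr\Lambda/\min_k\tr(\Lambda J_k)$.
\end{lemma}

\begin{proof}
For a small constant $\delta>0$, put $U_\sigma=\exp(\delta\Theta_\sigma)$ and $A_\sigma=\Lambda^{1/2}U_\sigma\Lambda^{-1/2}$. Call $\sigma$ admissible if \eqref{eq:adm} holds. In that case $\|A_\sigma^{\pm1}\|\le e^{C_0\delta}\le M$. For every $\sigma$ we have $\Sigma_X=\Lambda$ and
\[
P_k\Sigma_X^{1/2}=\Lambda^{1/2}U_\sigma J_kU_\sigma^*=:R_k(\sigma).
\]

Let $\sigma,\sigma'$ be admissible, and put $D=\delta(\Theta_\sigma-\Theta_{\sigma'})$. Expand the exponentials and telescope each difference of products. Moving $\Lambda^{1/2}$ past the factors to the left of $D$, and using \eqref{eq:adm}, gives
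\[
\|R_k(\sigma)-R_k(\sigma')-\Lambda^{1/2}(DJ_k-J_kD)\|_\HS\le C\delta\|\Lambda^{1/2}D\|_\HS .
\]
Since $D$ only links different sources, $\sum_k\|\Lambda^{1/2}(DJ_k-J_kD)\|_\HS^2=2\|\Lambda^{1/2}D\|_\HS^2$. Also $\|R_k(\sigma)-\Lambda^{1/2}J_k\|_\HS\le C\delta(\tr\Lambda)^{1/2}$, so the identity is the best permutation when $\delta$ is small. The loss between the two parameters is thus at least $\delta^2\rho(\sigma,\sigma')$, where
\[
\rho(\sigma,\sigma')=\sum_{\mathcal E}\lambda_ih_{ij}^2\,1\{\sigma_{ij}\ne\sigma_{ij}'\}.
\]
The square root of the loss is a metric on unordered lists that does not depend on $\sigma$. If $\hat\sigma$ is an admissible parameter nearest to the estimator, it follows that $L\ge\delta^2\rho(\hat\sigma,\sigma)/4$ for admissible $\sigma$.

Reveal the $V_k$ to the statistician. The finitely many standardized coordinates that depend on $\sigma$ are then Gaussian with covariance $U_\sigma\operatorname{diag}(V_{k(j)})U_\sigma^*$, whose spectrum lies in $[1/2,3/2]$. If $\sigma,\sigma'$ differ in one sign, admissible or not, the Kullback--Leibler divergence between the samples is at most $Cn\|U_\sigma-U_{\sigma'}\|_\HS^2\le Cn\|D\|_\HS^2\le C\delta^2$. For small $\delta$, their total variation distance is at most $1/2$. Under the uniform prior each sign is therefore misjudged with probability at least $1/4$, and $\E\rho(\hat\sigma,\sigma)\ge w/4$. As $\rho\le w$, we get $\Prob(\rho\ge w/8)\ge1/8$. Discarding the inadmissible $\sigma$ leaves probability at least $1/16$.
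\end{proof}

To verify \eqref{eq:adm} we use the following consequence of \citet[Theorem 4.4.5]{Ver}. If a matrix $D$ has at most $s$ rows and columns and independent centred entries bounded by $3s^{-1/2}$, then
\begin{equation}\label{eq:rm}
\Prob(\|D\|>Ct)\le2e^{-t^2s},\qquad t\ge1,
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $I_l=\{2^l,\dots,2^{l+1}-1\}$. For $l\ge1$, at most half of $I_l$ belongs to any one source. We construct two sets of pairs.

\emph{First set.} For each $i\le n$ with $d_i\ge4i$, let $l$ be the largest integer with $I_l\subset[1,d_i]$. Then $i\le d_i/4<2^l\le d_i$. Include all $(i,j)$ with $j\in I_l$ and $k(j)\ne k(i)$, and put $h_{ij}=n^{-1/2}$. By the definition of $d_i$,
\[
h_{ij}(\lambda_i/\lambda_j)^{1/2}\le d_i^{-1/2}\le2^{-l/2}.
\]
The total weight satisfies $w_1\ge(8n)^{-1}\sum_{i:\,d_i\ge4i}\lambda_id_i$.

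\emph{Second set.} Call $l\ge1$ regular if $\lambda_{2^{l+1}}\ge\lambda_{2^l}/8$. For each regular $l$, include all $i<j$ in $I_l$ with $k(i)\ne k(j)$, and put $h_{ij}=\max(n,2^l)^{-1/2}$. Then $h_{ij}(\lambda_i/\lambda_j)^{1/2}\le3\cdot2^{-l/2}$. Put $a_l=\lambda_{2^l}2^l\min(1,2^l/n)$. A regular block has at least $4^{l-1}$ pairs and hence weight at least $a_l/32$. Retaining sufficiently but finitely many blocks gives total weight $w_2\ge\frac1{64}\sum_{l\text{ regular}}a_l$.

We always have $a_{l+1}\le4a_l$, and $a_{l+1}\le a_l/2$ if $l\ge1$ is not regular. Therefore
\[
\sum_{l\ge0}a_l\le2(a_0+a_1)+8\sum_{l\text{ regular}}a_l\le10\lambda_1/n+Cw_2 .
\]
For large $n$ we have $d_1\ge4$, and so $\lambda_1/n\le2w_1$. It follows that
\[
r_n\le8w_1+4\sum_j\lambda_j\min(1,j/n)\le8w_1+8\sum_la_l\le C\max(w_1,w_2).
\]

In either set, pairs with different $l$ use different rows and different columns. Each triangular part of the two matrices in \eqref{eq:adm} is thus a direct sum, over $l$, of blocks to which \eqref{eq:rm} applies with $s=2^l$. A union bound gives \eqref{eq:adm} with an absolute $C_0$ and the required probability. Apply Lemma \ref{lem:assouad} to the set with the larger weight.
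\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trunc}]
Let $\tilde Q_k$ be the output of the method on the standardized $d$-vectors, and restrict $\Lambda$ and $J_k$ to the first $d$ coordinates. By equivariance,
\[
L=t_d+\min_\pi\sum_k\|\Lambda^{1/2}(\tilde Q_{\pi(k)}-J_k)\|_\HS^2 .
\]
If $d<p$, then $t_d\ge\lambda_p$ and there is nothing more to prove. Otherwise put $L_0=\min_\pi\sum_k\|\tilde Q_{\pi(k)}-J_k\|_\HS^2$. Apply Lemma \ref{lem:assouad} in dimension $d$ with unit eigenvalues, all pairs from different sources and $h_{ij}=\max(n,d)^{-1/2}$. Condition \eqref{eq:adm} follows from \eqref{eq:rm}. By equivariance, the loss in that problem has the law of $L_0$ under every orthogonal mixing. Hence
\[
\Prob\{L_0\ge cd\min(1,d/n)\}\ge1/16 .
\]

Let $O$ be an independent, uniformly distributed orthogonal matrix that commutes with all $J_k$. The law of the standardized data is invariant under $O$, so the list $(O\tilde Q_kO^T)$ has the law of $(\tilde Q_k)$. Keeping only the first $p$ rows shows that $L-t_d$ stochastically dominates
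\[
\lambda_p\min_\pi\sum_{i\le p}\sum_k\|o_i^T(\tilde Q_{\pi(k)}-J_k)\|^2 ,
\]
where $o_i=O^Te_i$ is uniform on the unit sphere of the $i$th source.

For a positive semidefinite $B\ne0$ on $\mathbb R^s$ and a uniform unit vector $o$, the probability that $o^TBo\le\delta\tr B/s$ tends to zero with $\delta$, uniformly in $B$ and $s$. To see this, write $o=g/\|g\|$ with $g$ standard normal, and apply Markov's inequality to $\|g\|^2$ and to $\exp(-tg^TBg)$, whose mean is at most $(1+2t\tr B)^{-1/2}$. A union bound over $i$ and $\pi$ now shows that the last display is at least $cL_0/d$ with conditional probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slow}]
Choose $j_n\to\infty$ so slowly that $\lambda_{j_n}/\rho_n\to\infty$. Then choose a non-increasing sequence $\epsilon_j\in(0,1/2]$ with $\epsilon_{j_n}\le1/n$ for all $n$. With independent symmetric signs $\sigma_k$, put
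\[
Z=\sum_j\{\lambda_j(1+\epsilon_j\sigma_{k(j)})\}^{1/2}g_je_j .
\]
Assumption \ref{as:mom} holds because the conditional variance of a score is at most $3/2$ times its variance. For non-zero scores $\xi,\eta$ of one source, with coefficients $\xi_j,\eta_j$ in the standardized coordinates, the first term in \eqref{eq:condgauss} is $(\sum\epsilon_j\xi_j^2)(\sum\epsilon_j\eta_j^2)>0$. So Assumption \ref{as:irr} holds.

Compare $A=I$ with $A=\Lambda^{1/2}U\Lambda^{-1/2}$, where $U$ rotates the coordinates $j_n$ and $j_n+1$ by a fixed small angle. The ratios $\lambda_j/\lambda_{j+1}$ are bounded, so both operators belong to $\cA_M$. For large $n$, the loss between the two parameters is at least $c\lambda_{j_n}>4\rho_n$. Given the signs, the standardized covariances in the rotated plane are both within $\epsilon_{j_n}$ of the identity. The Kullback--Leibler divergence between the samples is therefore at most $Cn\epsilon_{j_n}^2\to0$. Both models have $\Sigma_X=\Lambda$, so the events $\{L<\rho_n\}$ for the two parameters are disjoint. Their probabilities under the respective models sum to at most $1+o(1)$.
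\end{proof}

\end{document}
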